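\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ii}{\mathrm i}

\title[A maximum principle for slow thermalization]{A maximum principle for slow thermalization\\in long-range quantum systems}
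\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$ quantum spins in dimension $d$ with Kac-normalized couplings decaying as $|x|^{-\alpha}$, $0\le\alpha<d$. We prove that, from any product state, neither volume-law entanglement nor macroscopic cooling of individual spins can occur before times of order $N^{1-\alpha/d}$, and that this exponent is optimal. In particular, pure product states cannot thermalize on macroscopic subsystems at earlier times. The on-site fields may be arbitrarily strong, disordered and time-dependent, and no stability of the mean-field flow is assumed. The proof rests on an approximate maximum principle for the backward Schr\"odinger evolution restricted to product states, whose error is the trace norm of the coupling matrix. It also applies to the repulsive Hubbard model with $N$ flavors, where flavors at different temperatures are shown to keep them up to times of order $N$, at any coupling and uniformly in the volume.
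\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Consider a system of $N=L^d$ quantum spins $\frac12$ placed on the box $\Lambda=\{1,\ldots,L\}^d$, $d\ge1$, and coupled by a non-summable power law. Writing $\sigma_i=(\sigma_i^x,\sigma_i^y,\sigma_i^z)$ for the Pauli matrices at site $i$, the Hamiltonian reads
\begin{equation}\label{eq:H}
H(t)=\sum_{i\in\Lambda}h_i(t)+\frac1{2T_N}\sum_{i\ne j}\frac{\sigma_i\cdot M(t)\sigma_j}{|i-j|^\alpha},
\qquad T_N:=N^{1-\alpha/d},\qquad0\le\alpha<d.
\end{equation}
Here $h_i(t)$ is a Hermitian operator acting on spin $i$, and $M(t)$ is a real symmetric $3\times3$ matrix with $\|M(t)\|\le1$. Both are piecewise continuous in time. This covers the Ising, XY and Heisenberg models in arbitrary fields. The prefactor $1/T_N$ is the Kac normalization, which keeps the interaction energy per spin bounded.\footnote{We write $\|\cdot\|$ for the operator norm and $\|a\|_r:=(\Tr|a|^r)^{1/r}$ for Schatten norms. Sums over $i\ne j$ run over ordered pairs, and logarithms are natural.}

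The state of the system is a density matrix $\rho(t)$ solving the von Neumann equation, and we assume that the spins are initially uncorrelated:
\begin{equation}\label{eq:vN}
\ii\partial_t\rho=[H(t),\rho],\qquad\rho(0)=\bigotimes_i\rho_i(0).
\end{equation}
We denote by $\rho_A(t)$ the marginal on a set $A$ of sites, by $\rho_i(t)$ the one-spin marginals, and by $S(\rho):=-\Tr\rho\log\rho$ the entropy.

On bounded time intervals, as $N\uparrow\infty$, each spin simply precesses in the mean field of the others. This collisionless motion creates no entanglement and preserves the entropy of every spin. Thermalization, in contrast, requires entropy to be exchanged between spins, and for pure data it requires an entanglement entropy proportional to the volume. One therefore expects a long quasi-stationary stage, whose duration grows as a power of $N$; see the review~\cite{DLP}. The difficulty is that the mean-field flow is typically chaotic, so that it stops approximating the dynamics after a time of order $\log N$. To our knowledge, the duration of this stage has remained undetermined outside of solvable or locally symmetric models; see Section~\ref{sec:literature}.

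\subsection{Main results}
We show that the two defining features of the collisionless regime survive until time $T_N$, whatever the fields and whatever the behavior of the mean-field flow. The method is described in Section~\ref{sec:method}.

\begin{theorem}[Lifetime of the collisionless regime]\label{th:main}
Let $\rho$ solve~\eqref{eq:vN} with the Hamiltonian~\eqref{eq:H}. There is a constant $C$, depending only on $\alpha$ and $d$, such that the following hold for all $N$ and all $t\ge0$.
\begin{enumerate}[{\rm(i)}]
\item \emph{Slow entanglement growth.} If $\rho(0)$ is pure, then
\[\frac1N\max_{A\subset\Lambda}S(\rho_A(t))\,\le\,C\frac t{T_N}.\]
\item \emph{Slow cooling.} For any product state $\rho(0)$,
\[\frac1N\sum_{i\in\Lambda}\Big(S(\rho_i(0))-S(\rho_i(t))\Big)_+\,\le\,C\frac t{T_N}.\]
\end{enumerate}
\end{theorem}

These estimates bound the thermalization time from below, both for subsystems and for one-spin observables.

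\begin{corollary}[Absence of thermalization]\label{cor:therm}
Consider the setting of Theorem~\ref{th:main}.
\begin{enumerate}[{\rm(i)}]
\item Assume that $H$ is time-independent, with $\|h_i\|\le h_*$, and that $\rho(0)$ is pure. For $\beta\in\R$, let $\omega:=e^{-\beta H}/\Tr e^{-\beta H}$. There is $c>0$, depending only on $\alpha,d,h_*,\beta$, such that
\[\|\rho_A(t)-\omega_A\|_1\ge c\qquad\text{whenever}\qquad1+N\frac t{T_N}\le c|A|.\]
\item Assume that $H(t)$ commutes with $\sum_i\sigma_i^z$, and that $\rho_i(0)=\frac12(\Id+m_i\sigma^z)$ with $0<m_*\le m_i\le1$. Then the polarization profile is frozen: for some $C$ depending only on $\alpha,d$,
\[\frac1N\sum_{i\in\Lambda}\big|\Tr(\rho(t)\sigma_i^z)-m_i\big|\,\le\,\frac C{m_*}\frac t{T_N}.\]
\end{enumerate}
\end{corollary}

The time scale in Theorem~\ref{th:main} cannot be improved, even for time-independent Ising models.

\begin{theorem}[Optimality]\label{th:opt}\
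\begin{enumerate}[{\rm(i)}]
\item Let $0<\alpha<d$, $M=\operatorname{diag}(0,0,1)$, $h_i=0$, and let all spins initially point in the $x$-direction. There are $c,\tau_0>0$, depending only on $\alpha,d$, and for all large $L$ a set $B\subset\Lambda$, such that
\[S(\rho_B(\tau T_N))\ge c\tau^2N\qquad\text{for all $0\le\tau\le\tau_0$}.\]
\item Let $0\le\alpha<d$, $M=\operatorname{diag}(1,0,0)$, and $L\ge2$. There are time-independent fields $h_i$ for which the left-hand side in Theorem~\ref{th:main}(i) exceeds $\frac15$ at time $\frac\pi4T_N$ for some pure product state, and the left-hand side in Theorem~\ref{th:main}(ii) exceeds $\frac15$ at time $\frac\pi2T_N$ for some product state.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:main}\
\begin{enumerate}[(a)]
\item \emph{Faster relaxation mechanisms.}\\
Few-spin observables may relax long before $T_N$, through dephasing or mean-field chaos. In the model of Theorem~\ref{th:opt}(i) with $\alpha<\frac d2$, each spin is depolarized after a time of order $N^{1/2}\ll T_N$; see~\cite{Kastner,Worm}. One-spin entropies can thus increase early, which is why Theorem~\ref{th:main}(ii) is one-sided.

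\smallskip
\item \emph{Structure of the wave function.}\\
For pure data and $0<\varepsilon<1$, the wave function at time $t$ is within distance $\varepsilon$ of a linear combination of $\lceil\varepsilon^{-2}e^{CNt/T_N}\rceil$ product vectors; see Remark~\ref{rem:superp}. This number is subexponential in $N$ throughout the range $t\ll T_N$.

\smallskip
\item \emph{Scope.}\\
We determine the earliest time at which the collisionless regime can end. We do not prove that any given model reaches thermal equilibrium at that time. Also, the bound in Theorem~\ref{th:main}(i) is uniform over all sets $A$ and need not be sharp for a particular one, such as half of the box.
\end{enumerate}
\end{remark}

\subsection{Extensions and further applications}\label{sec:gen}
The lattice, the power law and the size of the spins play no role in the core of the argument. We state the general result and then apply it to states with several temperatures.

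\subsubsection{General two-body interactions}
Let $\Hc_1,\ldots,\Hc_N$ be finite-dimensional Hilbert spaces. On their tensor product, consider a Hamiltonian that can be written at each time as a finite sum
\begin{equation}\label{eq:Hgen}
H(t)=\sum_ih_i(t)+\frac12\sum_k\lambda_k(t)\sum_{i\ne j}X_{k,i}(t)X_{k,j}(t),
\qquad\sum_k|\lambda_k(t)|\sum_i\|X_{k,i}(t)\|^2\le\gamma(t),
\end{equation}
where $\lambda_k\in\R$ and where $h_i,X_{k,i}$ are Hermitian operators on $\Hc_i$. Only $H$ and $\gamma$ are required to be piecewise continuous in time. We set
\[K(t):=\int_0^t\gamma(s)\,ds.\]

\begin{theorem}[General interactions]\label{th:gen}
Let $\rho$ solve~\eqref{eq:vN} with the Hamiltonian~\eqref{eq:Hgen}, and let $t\ge0$.
\begin{enumerate}[{\rm(i)}]
\item If $\rho(0)$ is pure, then for every $A\subset\{1,\ldots,N\}$,
\[S(\rho_A(t))\,\le\,2\log\Tr\big(\rho_A(t)^{1/2}\big)\,\le\,K(t).\]
\item For any product state $\rho(0)$,
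\[\sum_i\Big(S(\rho_i(0))-S(\rho_i(t))\Big)_+\,\le\,6K(t).\]
\end{enumerate}
\end{theorem}

For spins $\frac12$, any two-body interaction takes the form $\frac12\sum_{i\ne j}\sigma_i\cdot J_{ij}\sigma_j$, where $J=(J_{ij})$ is a real symmetric $3N\times3N$ matrix whose diagonal blocks may be chosen freely. Diagonalize $J=\sum_k\lambda_ku_ku_k^{\mathsf T}$ with unit vectors $u_k=(u_{k,i})_i\in(\R^3)^N$, and set $X_{k,i}:=u_{k,i}\cdot\sigma_i$. As $\|X_{k,i}\|=|u_{k,i}|$, we obtain~\eqref{eq:Hgen} with
\begin{equation}\label{eq:tracenorm}
\gamma=\|J\|_1.
\end{equation}
The constant in the last inequality of Theorem~\ref{th:gen}(i) is optimal. Indeed, for two spins along the $x$-axis and $H=\sigma_1^z\sigma_2^z$, the two sides equal $\log(1+|\sin2t|)$ and $2t$.

\begin{example}[Other couplings]\label{ex:other}
For spins $\frac12$, Theorem~\ref{th:main} thus holds with $T_N$ replaced by $N/\sup_t\|J(t)\|_1$.
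\begin{enumerate}[---]
\item \emph{Kac potentials.} Let $J_{ij}=R^{-d}\varphi(\frac{i-j}R)M$, where $\varphi$ is real and even, and $\varphi(x)=\int e^{\ii k\cdot x}\nu(dk)$ for a finite signed measure $\nu$. Each matrix $(e^{\ii k\cdot(i-j)/R})_{ij}$ has trace norm $N$. The lifetime is therefore at least of order $R^d$, uniformly in the volume.
\item \emph{Graphs of large degree.} On any graph of maximal degree $\Delta$, with couplings $\|J_{ij}\|\le1/\Delta$, the inequality $\|J\|_1\le\sqrt{3N}\|J\|_2$ gives a lifetime at least of order $\sqrt\Delta$.
\item \emph{Couplings with arbitrary signs.} If we only assume $\|J_{ij}\|\le T_N^{-1}|i-j|^{-\alpha}$, the same inequality gives $N^{1/2}$ for $\alpha<\frac d2$, $(N/\log N)^{1/2}$ for $\alpha=\frac d2$, and $T_N$ for $\alpha>\frac d2$. For $\alpha=0$, the protocols of~\cite{Yin} show that the exponent $\frac12$ cannot be improved under a size condition alone.
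\end{enumerate}
\end{example}

\subsubsection{States with several temperatures}
Let the decomposition~\eqref{eq:Hgen} be time-independent. Given inverse temperatures $\beta_1,\ldots,\beta_N>0$, consider a solution of the self-consistent equations
\begin{equation}\label{eq:selfc}
\rho_i(0)=\frac{e^{-\beta_i\bar h_i}}{\Tr e^{-\beta_i\bar h_i}},
\qquad\bar h_i:=h_i+\sum_k\lambda_kX_{k,i}\sum_{j:j\ne i}\Tr\big(\rho_j(0)X_{k,j}\big).
\end{equation}
Solutions exist by Brouwer's theorem. They are stationary for the mean-field flow, although the subsystems have different temperatures. For repulsive interactions of any strength, they are almost stationary for the exact dynamics too, in terms of the relative entropy $D(\rho\,|\,\rho'):=\Tr\rho(\log\rho-\log\rho')$.

\begin{theorem}[Quasi-stationary states]\label{th:qss}
Assume that $\lambda_k\ge0$ for all $k$, and that $\rho(0)$ satisfies~\eqref{eq:selfc} with $0<\beta_-\le\beta_i\le\beta_+$. Then, for all $t\ge0$,
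\[D(\rho(t)\,|\,\rho(0))\,\le\,\beta_+\Big(2+\frac{6t}{\beta_-}\Big)\gamma.\]
\end{theorem}

This applies to the antiferromagnetic case $M\ge0$ of~\eqref{eq:H}, with $\gamma\le CN/T_N$; see Section~\ref{sec:ext}. It also applies to models with purely local interactions and many components.

\begin{example}[Hubbard model with many flavors]\label{ex:hubbard}
On a finite discrete torus $\mathbb T$, consider $N$ flavors of fermions with
\[H=\sum_{i=1}^N\sum_{x,y\in\mathbb T}\epsilon(x-y)\,c_{x,i}^*c_{y,i}+\frac V{2N}\sum_{x\in\mathbb T}\sum_{i\ne j}n_{x,i}n_{x,j},\qquad n_{x,i}:=c_{x,i}^*c_{x,i},\]
where the hopping $\epsilon$ is Hermitian and $V\ge0$. Let the flavors start in independent free Fermi-Dirac states, with inverse temperatures $\beta_i\in[\beta_-,\beta_+]$ and arbitrary chemical potentials $\mu_i$. Then
\begin{equation}\label{eq:hubbard}
\frac1{N|\mathbb T|}D(\rho(t)\,|\,\rho(0))\,\le\,\beta_+\Big(2+\frac{6t}{\beta_-}\Big)\frac VN.
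\end{equation}
The temperatures hence do not equalize for $t\ll N$, at any fixed coupling and uniformly in the volume. This is the time scale predicted by formal $1/N$ expansions, in which collisions first appear at next-to-leading order; see e.g.~\cite{Berges}.
\end{example}

\subsection{A maximum principle on product states}\label{sec:method}
Let us explain the main ideas. The usual way to show that a state stays weakly correlated is to compare it with one mean-field trajectory. The error then satisfies a Gr\"onwall inequality, and its exponential growth is real as soon as the trajectory is unstable. We avoid selecting a trajectory. Instead, we fix a linear functional $\Phi$ at the final time $t$, evolve it backwards by the Schr\"odinger equation, and follow the maximum
\[m(s):=\max_G|\Phi_s(G)|\]
over \emph{all} unit product vectors $G$. On-site rotations only move the point at which the maximum is attained. The fields $h_i$ therefore do not affect $m$, and neither does the mean field, however chaotic its flow may be.

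The derivative of $\log m$ is thus determined by the two-body correlations of $\Phi_s$ at a maximizer, summed against the coupling matrix $J$. Each of these correlations can be of order one, which would give a rate $\sum_{i\ne j}\|J_{ij}\|$ of order $N$. However, the Hessian has a sign at a maximum, and this bounds the whole correlation matrix in \emph{operator norm}. The rate is then at most the dual norm $\|J\|_1$. Finally, the power law is positive definite up to a bounded diagonal, which gives $\|J\|_1\lesssim N/T_N$.

Entanglement is estimated by choosing $\Phi$ from a Schmidt decomposition. For cooling, we replace product vectors by product operators, normalized in Schatten norms whose exponent depends on the site. This yields an approximate Brascamp-Lieb inequality for the propagator.

Several ingredients have precedents. Bounding the correlations of a backward-evolved observable by its supremum norm is the technique of Bresch, Duerinckx and Jabin~\cite{BDJ} for classical mean-field limits; there the maximum principle is exact and the correlations are taken along a fixed Vlasov solution. The largest overlap with a product vector defines the geometric measure of entanglement~\cite{WG}. First- and second-order optimality at a maximizing product vector were used by Jeronimo, Wu and Xu~\cite{JWX} to prove sharp de Finetti theorems, and Lemma~\ref{lem:correl} is a version of their estimate for non-identical factors and Schatten norms. The duality between Brascamp-Lieb and entropy inequalities is that of~\cite{CCE,BSW}. Schatten norms of the coupling matrix also control the static mean-field approximation for classical spins~\cite{Eldan}.

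\subsection{Comparison with previous results}\label{sec:literature}
For general models of the form~\eqref{eq:H}, mean-field and Lieb-Robinson estimates involve a negative power of $N$ multiplied by $e^{Ct}$; see e.g.~\cite{Guo}. They give no information beyond times of order $\log N$.

\subsubsection{Solvable and locally symmetric models}
For the Ising model without transverse field, correlation functions are explicit. Relaxation times that diverge as powers of $N$ were obtained in this way in~\cite{Kastner,Worm}, together with a two-step relaxation for $\alpha<\frac d2$.

The closest earlier result is due to Mori~\cite{Mori}. For $d=1$ and a uniform field, he proved that the transposition of two neighboring spins is almost conserved up to time $N^{1-\alpha}$, for any initial state. His proof estimates the commutator of this transposition with $H$ by $\sum_k\|J_{ik}-J_{jk}\|$. In higher dimensions, for $0<\alpha<d-1$, that estimate only reaches the time $N^{1/d}\ll T_N$. It gives no diverging time at all if the field varies by order one from site to site. Theorem~\ref{th:main} uses no approximate symmetry and gives the optimal exponent for all $\alpha$ and $d$.

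\subsubsection{Entanglement growth}
The general bounds on entangling rates~\cite{Bravyi,VMV} add up the norms of the couplings across the cut. They yield an area law for the rate when $\alpha>d+1$, see~\cite{Gong}, but for~\eqref{eq:H} they allow a volume law at times of order one. Slow growth for $\alpha<d$ was observed numerically in~\cite{SLRD} and explained semiclassically in~\cite{LP}. For gapped ground states of Kac-normalized Hamiltonians, entanglement bounds were recently proved in~\cite{KK}. Theorem~\ref{th:main}(i) concerns the dynamics at arbitrary energy and requires no gap.

\subsection{Organization of the paper}
Section~\ref{sec:dual} reduces Theorem~\ref{th:gen} to a single estimate for the backward evolution, which is proved in Section~\ref{sec:correl}. Section~\ref{sec:power} treats power-law interactions and contains the proofs of Theorems~\ref{th:main} and~\ref{th:opt} and of Corollary~\ref{cor:therm}. States with several temperatures are considered in Section~\ref{sec:ext}. Appendix~\ref{sec:gibbs} provides a lower bound on the entropy of marginals of Gibbs states.

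\section{Dual reformulation}\label{sec:dual}
In this section and the next, $H$ is as in~\eqref{eq:Hgen} and the final time $t$ is fixed. We denote by $U(t,s)$ the propagator, and we set $U:=U(t,0)$, so that $\rho(t)=U\rho(0)U^*$.

For each $i$, choose an exponent $r_i\in\{2,4\}$ and a nonzero finite-dimensional Hilbert space $\Kc_i$. Set
\[\kappa:=\max_ir_i-1.\]
We call \emph{unit product} an operator $G=g_1\otimes\ldots\otimes g_N$ with $g_i:\Kc_i\to\Hc_i$ and $\|g_i\|_{r_i}=1$. When $\Kc_i=\C$ and $r_i=2$ for all $i$, these are the unit product vectors. For a linear functional $\Phi$ on the space of operators $\bigotimes_i\Kc_i\to\bigotimes_i\Hc_i$, we define
\[\Nc(\Phi):=\max\big\{|\Phi(G)|:\text{$G$ a unit product}\big\}.\]
This is a norm, since unit products form a compact spanning set. The backward evolution of $\Phi$ is given for $0\le s\le t$ by
\begin{equation}\label{eq:back}
\Phi_s(G):=\Phi(U(t,s)G),\qquad\partial_s\Phi_s(G)=\ii\,\Phi_s(H(s)G),\qquad\Phi_t=\Phi.
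\end{equation}

\begin{proposition}\label{prop:red}
Assume that, for every choice of $(r_i,\Kc_i)_i$ and every $\Phi$,
\begin{equation}\label{eq:max}
\Nc(\Phi_0)\,\le\,e^{\kappa K(t)/2}\,\Nc(\Phi).
\end{equation}
Then the conclusions of Theorem~\ref{th:gen} hold.
\end{proposition}

\begin{proof}
We start with item~(i), for which we take $\Kc_i=\C$ and $r_i=2$, so that $\kappa=1$. Let $\psi$ be the initial unit product vector, and write the Schmidt decomposition across $A$,
\[U\psi=\sum_n\sqrt{p_n}\,a_n\otimes b_n.\]
The $p_n$ are the eigenvalues of $\rho_A(t)$, and the families $(a_n)$ and $(b_n)$ are orthonormal. Consider $\Phi(G):=\sum_n\langle a_n\otimes b_n,G\rangle$. A unit product has the form $G=a\otimes b$ with unit vectors $a,b$, and hence
\[|\Phi(G)|\le\sum_n|\langle a_n,a\rangle||\langle b_n,b\rangle|\le1.\]
By~\eqref{eq:max}, we get
\[\sum_n\sqrt{p_n}=\Phi(U\psi)=\Phi_0(\psi)\le e^{K(t)/2}.\]
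Jensen's inequality gives $S(\rho_A(t))=2\sum_np_n\log p_n^{-1/2}\le2\log\sum_n\sqrt{p_n}$, and~(i) follows.

\medskip
We turn to item~(ii). Fix a set $A$ of sites. Take $\Kc_i=\Hc_i$, with $r_i=4$ for $i\in A$ and $r_i=2$ otherwise, so that $\kappa\le3$. Given positive definite density matrices $x_i,y_i$ on $\Hc_i$, define
\[X:=\bigotimes_{i\in A}x_i^{1/2}\otimes\bigotimes_{i\notin A}\Id,\qquad
Y:=\bigotimes_{i\in A}y_i^{1/2}\otimes\bigotimes_{i\notin A}y_i.\]
We claim that
\begin{equation}\label{eq:BL}
Z:=\Tr(XUYU^*)=\|X^{1/2}UY^{1/2}\|_2^2\,\le\,e^{3K(t)}.
\end{equation}
To see this, consider the functional $\Phi(G):=\Tr\big((X^{1/2}UY^{1/2})^*X^{1/2}G\big)$. For a unit product $G$, H\"older's inequality and $\|x_i^{1/4}\|_4=1$ yield
\[|\Phi(G)|\le Z^{1/2}\|X^{1/2}G\|_2=Z^{1/2}\prod_{i\in A}\|x_i^{1/4}g_i\|_2\prod_{i\notin A}\|g_i\|_2\le Z^{1/2}.\]
Moreover, $Y^{1/2}$ is a unit product, because $\|y_i^{1/4}\|_4=\|y_i^{1/2}\|_2=1$. Hence~\eqref{eq:max} gives $Z=\Phi_0(Y^{1/2})\le e^{3K(t)/2}Z^{1/2}$, which is~\eqref{eq:BL}.

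Next, the Gibbs variational principle and the Golden-Thompson inequality give
\[S(\rho(t))+\Tr\rho(t)\big(\log X+U(\log Y)U^*\big)\le\log\Tr e^{\log X+U(\log Y)U^*}\le\log Z.\]
As $\rho(t)=U\rho(0)U^*$, combining this with~\eqref{eq:BL} leads to
\[S(\rho(0))+\Tr\rho(t)\log X+\Tr\rho(0)\log Y\le3K(t).\]
Choose $x_i=(1-\delta)\rho_i(t)+\delta\Id/\dim\Hc_i$ and $y_i=(1-\delta)\rho_i(0)+\delta\Id/\dim\Hc_i$, and let $\delta\downarrow0$. We find
\[S(\rho(0))-\frac12\sum_{i\in A}S(\rho_i(t))-\frac12\sum_{i\in A}S(\rho_i(0))-\sum_{i\notin A}S(\rho_i(0))\le3K(t).\]
Since $\rho(0)$ is a product, the left-hand side equals $\frac12\sum_{i\in A}(S(\rho_i(0))-S(\rho_i(t)))$. Taking for $A$ the set of sites whose entropy has decreased, we obtain~(ii).
\end{proof}

\begin{remark}\label{rem:superp}
Let $\psi$ be a unit product vector. By the Hahn-Banach theorem, estimate~\eqref{eq:max} implies that $e^{-K(t)/2}U\psi$ lies in the convex hull of the unit product vectors. Thus $U\psi=e^{K(t)/2}\,\E[G]$ for a random unit product vector $G$. Replacing the expectation by an average of $n$ independent samples creates a mean-square error at most $e^{K(t)}/n$. Together with~\eqref{eq:gamma} below, this proves Remark~\ref{rem:main}(b).
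\end{remark}

\section{Dual correlations at a maximum point}\label{sec:correl}
It remains to establish~\eqref{eq:max}. We need the following elementary case of the uniform smoothness of Schatten norms~\cite{BCL}.

\begin{lemma}\label{lem:smooth}
For $r\in\{2,4\}$ and matrices $a,b$ of the same size,
\[\|a+b\|_r\|a-b\|_r\le\|a\|_r^2+(r-1)\|b\|_r^2.\]
\end{lemma}

\begin{proof}
For $r=2$, this follows from the parallelogram identity. For $r=4$, expand $\|a\pm b\|_4^4=\Tr\big(((a\pm b)^*(a\pm b))^2\big)$. In the average over the two signs, the terms of odd degree in $b$ cancel. There remain one term of degree zero, six of degree two, and one of degree four. By H\"older's inequality,
\[\|a+b\|_4^2\|a-b\|_4^2\le\tfrac12\big(\|a+b\|_4^4+\|a-b\|_4^4\big)\le\|a\|_4^4+6\|a\|_4^2\|b\|_4^2+\|b\|_4^4\le\big(\|a\|_4^2+3\|b\|_4^2\big)^2.\qedhere\]
\end{proof}

Let $\Psi$ be a nonzero linear functional, and let $G=\bigotimes_ig_i$ be a unit product with $|\Psi(G)|=\Nc(\Psi)$. For an operator $B$ on $\bigotimes_i\Hc_i$, we set
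\begin{equation}\label{eq:w}
w(B):=\frac{\Psi(BG)}{\Psi(G)}.
\end{equation}
This functional is linear with $w(\Id)=1$, but it is in general neither positive nor real. By homogeneity, the maximality of $G$ implies that, for all operators $B_i$ on $\Hc_i$,
\begin{equation}\label{eq:wmax}
|w(B_1\otimes\ldots\otimes B_N)|\le\prod_i\|B_ig_i\|_{r_i}.
\end{equation}
The correlations of $w$ are controlled by expanding this inequality near the identity.

\begin{lemma}[A priori bounds on dual correlations]\label{lem:correl}
Let $X_i$ be a Hermitian operator on $\Hc_i$ for each $i$. Then $w(X_i)\in\R$, and
\begin{equation}\label{eq:correl}
\bigg|\sum_{i\ne j}w(X_iX_j)-\Big(\sum_iw(X_i)\Big)^2\bigg|\,\le\,\kappa\sum_i\|X_i\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Schatten norms are unitarily invariant, so~\eqref{eq:wmax} gives $|w(e^{\ii\theta X_i})|^2\le1$ for all $\theta\in\R$, with equality at $\theta=0$. The derivative at $\theta=0$ equals $-2\operatorname{Im}w(X_i)$ and must vanish.

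Next, denote by $Q$ the complex number inside the absolute value in~\eqref{eq:correl}, and consider the polynomial
\[P(z):=w\Big(\bigotimes_i(\Id+zX_i)\Big)=1+z\sum_iw(X_i)+\frac{z^2}2\sum_{i\ne j}w(X_iX_j)+O(|z|^3),\qquad z\in\C.\]
Then $P(z)P(-z)=1+z^2Q+O(|z|^4)$. On the other hand, \eqref{eq:wmax} and Lemma~\ref{lem:smooth} give
\[|P(z)P(-z)|\le\prod_i\|g_i+zX_ig_i\|_{r_i}\|g_i-zX_ig_i\|_{r_i}\le\prod_i\big(1+\kappa|z|^2\|X_i\|^2\big).\]
Choose the argument of $z$ so that $z^2Q=|z|^2|Q|$. Comparing the terms of order $|z|^2$ as $z\to0$, at fixed $N$, we obtain~\eqref{eq:correl}.
\end{proof}

\begin{proposition}[Approximate maximum principle]\label{prop:max}
Estimate~\eqref{eq:max} holds for every choice of $(r_i,\Kc_i)_i$ and every $\Phi$.
\end{proposition}

\begin{proof}
We may assume $\Phi\ne0$. Then $\Phi_s\ne0$ for all $s$, and $m(s):=\Nc(\Phi_s)$ is positive on $[0,t]$. It is also Lipschitz, as a maximum of uniformly Lipschitz functions. For almost every $s\in(0,t)$, the function $m$ is differentiable at $s$ and $H$ is continuous at $s$.

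Fix such an $s$. Let $G$ be a unit product that maximizes $|\Phi_s|$, and define $w$ by~\eqref{eq:w} with $\Psi=\Phi_s$. The function $s'\mapsto m(s')-|\Phi_{s'}(G)|$ is nonnegative and vanishes at $s'=s$, so its derivative vanishes there. By~\eqref{eq:back},
\[\frac{m'(s)}{m(s)}=\operatorname{Re}\frac{\partial_s\Phi_s(G)}{\Phi_s(G)}=-\operatorname{Im}w(H(s)).\]
We insert the decomposition~\eqref{eq:Hgen} at time $s$. By Lemma~\ref{lem:correl}, the numbers $w(h_i)$ and $(\sum_iw(X_{k,i}))^2$ are real. Therefore
\[\operatorname{Im}w(H(s))=\frac12\sum_k\lambda_k\operatorname{Im}\bigg(\sum_{i\ne j}w(X_{k,i}X_{k,j})-\Big(\sum_iw(X_{k,i})\Big)^2\bigg),\]
and~\eqref{eq:correl} yields
\[|(\log m)'(s)|\le\frac\kappa2\sum_k|\lambda_k|\sum_i\|X_{k,i}\|^2\le\frac\kappa2\gamma(s).\]
Integration over $[0,t]$ gives~\eqref{eq:max}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gen}]
Combine Propositions~\ref{prop:red} and~\ref{prop:max}.
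\end{proof}

\section{Power-law interactions}\label{sec:power}
We return to the Hamiltonian~\eqref{eq:H}. Its coupling matrix is
\[J(t)=T_N^{-1}\,W\otimes M(t),\qquad W_{ij}:=|i-j|^{-\alpha}~~\text{for $i\ne j$},\qquad W_{ii}:=0.\]

\subsection{Lower bound on the lifetime}
The largest eigenvalue of $W$ is of order $T_N$, but its eigenvalues are bounded on average.

\begin{lemma}\label{lem:W}
There is $c_0$, depending only on $\alpha$ and $d$, such that $W\ge-c_0\Id$. Consequently, $\|W\|_1\le2c_0N$.
\end{lemma}

\begin{proof}
For $\alpha=0$, we can take $c_0=1$. For $\alpha>0$, write
\[W=\frac1{\Gamma(\alpha/2)}\int_0^\infty W_s\,s^{\frac\alpha2-1}\,ds,\qquad(W_s)_{ij}:=e^{-s|i-j|^2}\mathbf 1_{i\ne j}.\]
Gaussian kernels are positive definite, so $W_s\ge-\Id$. Bounding the row sums also gives $\|W_s\|\le\vartheta(s):=\sum_{x\in\Z^d\setminus\{0\}}e^{-s|x|^2}$, which decays exponentially as $s\uparrow\infty$. The first claim follows with
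\[c_0:=\frac1{\Gamma(\alpha/2)}\int_0^\infty\min\{1,\vartheta(s)\}\,s^{\frac\alpha2-1}\,ds<\infty.\]
As $\Tr W=0$, the trace norm of $W$ is twice the trace of its negative part, hence at most $2c_0N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By~\eqref{eq:tracenorm}, Lemma~\ref{lem:W}, and $\|M(t)\|_1\le3$, we may apply Theorem~\ref{th:gen} with
\begin{equation}\label{eq:gamma}
\gamma=6c_0N/T_N.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:therm}]
For~(i), Lemma~\ref{lem:gibbs} gives $S(\omega_A)\ge c_1|A|$. The Fannes-Audenaert inequality~\cite{Aud} implies
\[S(\omega_A)-S(\rho_A(t))\le\Big(\tfrac12|A|\,\|\rho_A(t)-\omega_A\|_1+1\Big)\log2.\]
If $1+Nt/T_N\le c|A|$, we deduce from Theorem~\ref{th:main}(i) that
\[\tfrac12(\log2)\|\rho_A(t)-\omega_A\|_1\ge c_1-(C+\log2)\,c,\]
and it suffices to take $c$ small enough.

For~(ii), set $m_i(t):=\Tr(\rho(t)\sigma_i^z)$. The state $\rho(t)$ commutes with $\sum_j\sigma_j^z$, so that $\rho_i(t)=\frac12(\Id+m_i(t)\sigma^z)$. The entropy of $\frac12(\Id+m\sigma^z)$ has derivative $-\operatorname{artanh}m\le-m_*$ for $m\in[m_*,1)$. Hence
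\[m_*\big(m_i(t)-m_i\big)_+\le\big(S(\rho_i(0))-S(\rho_i(t))\big)_+.\]
As $\sum_im_i(t)$ is conserved, we have $\sum_i|m_i(t)-m_i|=2\sum_i(m_i(t)-m_i)_+$, and we conclude by Theorem~\ref{th:main}(ii).
\end{proof}

\subsection{Optimality}
In the Ising model without field, each spin precesses in a field dominated by distant spins. To detect the effect of nearby spins at time $T_N$, we cancel the far field by a finite difference. A first difference already appears in the two-spin correlations of~\cite{Worm,Mori}. We use a difference of higher order, whose coefficients are the Prouhet-Thue-Morse signs.

\begin{proof}[Proof of Theorem~\ref{th:opt}(i)]
Let $\ell:=2^d$, and define signs $\varepsilon_1,\ldots,\varepsilon_\ell\in\{\pm1\}$ by
\[\sum_{n=1}^\ell\varepsilon_n\xi^{n-1}=\prod_{q=0}^{d-1}\big(1-\xi^{2^q}\big).\]
With $e_1$ the first coordinate vector, set
\[f(x):=\sum_{n=1}^\ell\varepsilon_n|x+ne_1|^{-\alpha},\qquad x\in\Z^d\setminus\{-e_1,\ldots,-\ell e_1\}.\]
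This is a finite difference of order $d$. Hence $|f(x)|\lesssim(1+|x|)^{-\alpha-d}$, and $F^2:=\sum_xf(x)^2$ is finite. Moreover $f(0)>0$, since $f(0)$ is an integral of $(-1)^d$ times the $d$th derivative of $r\mapsto r^{-\alpha}$, which is positive. We set $\tau_0:=1/(2F)$.

Choose in $\Lambda$ a family of $L^{d-1}\lfloor L/(\ell+1)\rfloor$ disjoint segments $\{a,a+e_1,\ldots,a+\ell e_1\}$, indexed by their first points $a\in\mathcal A$. Let
\[B_a:=\{a+e_1,\ldots,a+\ell e_1\},\qquad B:=\bigcup_{a\in\mathcal A}B_a.\]
At time $\tau T_N$, the propagator is $\exp(-\frac{\ii\tau}2\sum_{i\ne j}W_{ij}\sigma_i^z\sigma_j^z)$. Tracing out the complement of $B$ in the $\sigma^z$-basis, we find that $\rho_B(\tau T_N)$ is unitarily equivalent to $\E\,|\chi_z\rangle\langle\chi_z|$. Here $z=(z_i)_{i\notin B}$ is a family of independent uniform signs, and
\[\chi_z:=\bigotimes_{j\in B}\frac{e^{-\ii\phi_j/2}|{\uparrow}\rangle+e^{\ii\phi_j/2}|{\downarrow}\rangle}{\sqrt2},\qquad\phi_j:=2\tau\sum_{i\notin B}W_{ij}z_i.\]
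The unitary in question comes from the couplings inside $B$.

Let $|\varepsilon\rangle$ and $|{-\varepsilon}\rangle$ be the basis vectors on $B_a$ with $\sigma^z_{a+ne_1}=\varepsilon_n$ and $\sigma^z_{a+ne_1}=-\varepsilon_n$, respectively. In the state $\chi_z$, measure on each $B_a$ the observable $\ii(|{-\varepsilon}\rangle\langle\varepsilon|-|\varepsilon\rangle\langle{-\varepsilon}|)$, and denote the outcome by $Y_a\in\{-1,0,1\}$. Then
\[\E[Y_a\,|\,z]=2^{1-\ell}\sin\Big(\sum_{n=1}^\ell\varepsilon_n\phi_{a+ne_1}\Big)=2^{1-\ell}\sin\Big(2\tau\sum_{i\notin B}f(a-i)z_i\Big).\]
For $\tau\le\tau_0$, we have $|2\tau f|\le1$, and therefore
\[\E[z_aY_a]=2^{1-\ell}\sin(2\tau f(0))\prod_{i\notin B\cup\{a\}}\cos(2\tau f(a-i))
\ge2^{1-\ell}\,\tau f(0)\,(1-2\tau^2F^2)\ge2^{-\ell}\tau f(0).\]
Write $I$ for the mutual information. Using successively Holevo's bound, the independence of the signs $z_a$, and Pinsker's inequality, we obtain
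\[S(\rho_B(\tau T_N))\ge I\big(z:(Y_a)_a\big)\ge\sum_{a\in\mathcal A}I(z_a:Y_a)\ge\frac12\sum_{a\in\mathcal A}\E[z_aY_a]^2\ge2^{-2\ell-1}f(0)^2\tau^2|\mathcal A|.\]
Since $|\mathcal A|\ge N/(2\ell+2)$ for $L\ge\ell+1$, this concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:opt}(ii)]
Choose at least $N/3$ disjoint pairs of nearest neighbors in $\Lambda$. Assign positive integers $b_i$ to the sites in such a way that two distinct sites have the same value exactly when they form a pair. Take $h_i=\Omega b_i\sigma_i^z$, where $\Omega$ is a large parameter.

We pass to the frame that rotates with these fields, which changes none of the entropies. Writing $\sigma^x=\sigma^++\sigma^-$, each term $\sigma_i^\pm\sigma_j^\pm$ of the interaction then oscillates with frequency $2\Omega(\pm b_i\pm b_j)$. This frequency vanishes only if the signs are opposite and $\{i,j\}$ is a pair. An integration by parts in Duhamel's formula shows that the oscillating terms contribute $O(1/\Omega)$ at fixed $N$ and $t$. As $\Omega\uparrow\infty$, the propagator in the rotating frame thus converges to
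\[\prod_{\text{pairs }\{i,j\}}\exp\Big(-\frac{\ii t}{T_N}\big(\sigma_i^+\sigma_j^-+\sigma_i^-\sigma_j^+\big)\Big).\]
At $t=\frac\pi4T_N$, each factor maps $|{\uparrow\downarrow}\rangle$ to a maximally entangled state. At $t=\frac\pi2T_N$, it maps the state $\frac12\Id\otimes|{\uparrow}\rangle\langle{\uparrow}|$ to $|{\uparrow}\rangle\langle{\uparrow}|\otimes\frac12\Id$. Prepare every pair in the first of these initial states, respectively the second, and the unpaired spins in $|{\uparrow}\rangle$. Let $A$ consist of one spin from each pair. In the limit, the two quantities in Theorem~\ref{th:main} are then at least $\frac13\log2>\frac15$, so the claim holds for $\Omega$ large enough.
\end{proof}

\section{Extensions}\label{sec:ext}
We finally combine the cooling estimate with conservation of energy.

\begin{proof}[Proof of Theorem~\ref{th:qss}]
Set $\tilde X_{k,i}:=X_{k,i}-\Tr(\rho_i(0)X_{k,i})$. Up to an additive constant,
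\[H=\sum_i\bar h_i+\tilde H,\qquad\tilde H:=\frac12\sum_k\lambda_k\bigg(\Big(\sum_i\tilde X_{k,i}\Big)^2-\sum_i\tilde X_{k,i}^2\bigg).\]
We have $\Tr(\rho(0)\tilde H)=0$. As $\lambda_k\ge0$ and $\|\tilde X_{k,i}\|\le2\|X_{k,i}\|$, we also have $\tilde H\ge-2\gamma$. In terms of $E_i:=\Tr\big((\rho_i(t)-\rho_i(0))\bar h_i\big)$, conservation of energy therefore gives
\begin{equation}\label{eq:energy}
\sum_iE_i\le2\gamma.
\end{equation}
By~\eqref{eq:selfc}, the inequality $D(\rho_i(t)\,|\,\rho_i(0))\ge0$ reads $\beta_iE_i\ge S(\rho_i(t))-S(\rho_i(0))$. Thus a subsystem can only lose energy by losing entropy, and Theorem~\ref{th:gen}(ii) yields
\begin{equation}\label{eq:loss}
\sum_i(-E_i)_+\le6\gamma t/\beta_-.
\end{equation}
Since the total entropy is conserved, we have
\[D(\rho(t)\,|\,\rho(0))=\sum_i\beta_iE_i\le\beta_+\sum_i(E_i)_+=\beta_+\Big(\sum_iE_i+\sum_i(-E_i)_+\Big),\]
and the conclusion follows from~\eqref{eq:energy} and~\eqref{eq:loss}.
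\end{proof}

It remains to check the assumptions in the two applications of Section~\ref{sec:gen}.

\medskip\noindent
$\bullet$ \emph{Antiferromagnetic power laws.}
Assume that~\eqref{eq:H} is time-independent and that $M\ge0$. The diagonal blocks of the coupling matrix are free, so we may take $J=T_N^{-1}(W+c_0\Id)\otimes M$. This matrix is nonnegative by Lemma~\ref{lem:W}. Its diagonalization gives~\eqref{eq:Hgen} with $\lambda_k\ge0$ and $\gamma=\Tr J\le3c_0N/T_N$.

\medskip\noindent
$\bullet$ \emph{Hubbard model.}
In Example~\ref{ex:hubbard}, let $\Hc_i$ be the Fock space of the $i$th flavor. Each term of $H$ is even in the fermionic operators of each flavor, so $H$ acts on the ordinary tensor product $\bigotimes_i\Hc_i$ without additional signs. It has the form~\eqref{eq:Hgen} with
\[k=x\in\mathbb T,\qquad\lambda_x=V/N,\qquad X_{x,i}=n_{x,i},\qquad\gamma=V|\mathbb T|.\]
By translation invariance, the initial density $\bar n_j$ of flavor $j$ does not depend on $x$. The mean field acting on flavor $i$ is then a multiple of its particle number $\sum_xn_{x,i}$. These particle numbers commute with $H$ and with $\rho(0)$. Without changing $\rho(t)$, we may thus subtract $(\mu_i+\frac VN\sum_{j:j\ne i}\bar n_j)\sum_xn_{x,i}$ from $h_i$. After this modification, \eqref{eq:selfc} holds, and Theorem~\ref{th:qss} gives~\eqref{eq:hubbard}.

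\appendix
\section{Entropy of Gibbs marginals}\label{sec:gibbs}
We prove here the volume law for thermal states used in Corollary~\ref{cor:therm}.

\begin{lemma}\label{lem:gibbs}
In the setting of Corollary~\ref{cor:therm}(i), there is $c_1>0$, depending only on $\alpha,d,h_*,\beta$, such that $S(\omega_A)\ge c_1|A|$ for all $A\subset\Lambda$.
\end{lemma}

\begin{proof}
For $0<p<1$, let $\omega'$ be obtained from $\omega$ by applying to each spin of $A$ the depolarizing channel $\rho\mapsto(1-p)\rho+\frac p2\Tr(\rho)\Id$. The minimal output entropy of this channel is at least $\frac p2\log\frac2p$. By King's theorem~\cite{King}, the minimal output entropy is additive for the tensor product of a unital qubit channel with any other channel. Hence
\[S(\omega'_A)\ge|A|\,\frac p2\log\frac2p.\]
A channel acting on $A$ leaves the marginal on the complement unchanged, and it does not increase the mutual information between $A$ and its complement. This gives
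\[S(\omega_A)\ge S(\omega'_A)-\big(S(\omega')-S(\omega)\big).\]
By the Gibbs variational principle, $S(\omega')-S(\omega)\le\beta\Tr((\omega'-\omega)H)$. Only the terms of $H$ that meet $A$ contribute to this trace. Thanks to the Kac normalization, their norms add up to at most $C|A|$, with $C$ depending only on $\alpha,d,h_*$. Each of them involves at most two spins, so its expectation changes by at most $4p$ times its norm. We conclude that
\[S(\omega_A)\ge|A|\Big(\frac p2\log\frac2p-4C|\beta|p\Big),\]
and the claim follows by choosing $p$ small enough.
\end{proof}

\end{document}
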